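# A short proof of the central limit theorem for kernel density estimators in bifurcating Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitseki Penda and Delmas proved that the kernel estimator of the invariant density of a bifurcating Markov chain is asymptotically normal. They deduced this from a central limit theorem for triangular arrays of additive functionals. We give a short, self-contained proof of both theorems, under weaker hypotheses. The proof centres each pair of sisters given their mother and applies one second-moment bound twice. It needs no blocks and no fourth moments, and it treats all ergodic rates at once.

## 1. Setting and results

Let $G_k=\{0,1\}^k$ be the $k$-th generation of the binary tree, and let $T_n=G_0\cup\dots\cup G_n$. Let $S$ be a measurable space and $P$ a probability kernel from $S$ to $S^2$. A *bifurcating Markov chain* [7] with initial law $\nu$ is a family $(X_u)$ of $S$-valued variables such that $X_\emptyset\sim\nu$ and, for every $k$:

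> Given $\mathcal F_k=\sigma(X_u:u\in T_k)$, the pairs $(X_{u0},X_{u1})$, $u\in G_k$, are independent with laws $P(X_u,\cdot)$.

We call this the branching property. Let $Q$ be the average of the two marginals of $P$, and let $\mu$ be a $Q$-invariant probability measure. Write
$$\tilde f=f-\mu(f),\qquad (f\otimes f)(y,z)=f(y)f(z),\qquad M_k(f)=\sum_{u\in G_k}f(X_u).$$
The norms of $L^2(\mu)$ and $L^2(\mathbb P)$ are $\|\cdot\|_\mu$ and $\|\cdot\|_2$. We make two standing assumptions.

**(E)** There are $c<\infty$ and $\alpha\in(0,1)$ such that $\|Q^k\tilde f\|_\mu\le c\,\alpha^k\|f\|_\mu$ for all $k\ge0$ and $f\in L^2(\mu)$.

**(I)** $\nu Q^m\ll\mu$ for some $m\ge0$.

The rate $\alpha$ enters only through the increasing sequence $a_k\ge1$ defined by
$$a_k^2=\sum_{j=0}^k(2\alpha^2)^j\le(k+1)\max(1,2\alpha^2)^k. \tag{1}$$
Since $\alpha<1$, we always have $2^{-k/2}a_k\to0$.

**Theorem 1 (additive functionals).** *Assume (E) and (I). Let $f_{\ell,n}$, $0\le\ell\le n$, be bounded measurable functions such that, as $n\to\infty$:*

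- **(F1)** $b_n:=2^{-n/2}\max_\ell\|f_{\ell,n}\|_\infty\to0$;
- **(F2)** $B:=\sup_{\ell,n}\|Q(f_{\ell,n}^2)\|_\infty<\infty$;
- **(F3)** $r_n:=\sum_{\ell=0}^n2^{-\ell/2}a_{n-\ell}\|Qf_{\ell,n}\|_\mu\to0$;
- **(F4)** $\sigma_n^2:=\sum_{\ell=0}^n2^{-\ell}\big[\mu(f_{\ell,n}^2)+\mu P(f_{\ell,n}\otimes f_{\ell,n})\big]\to\sigma^2$.

*Then*
$$N_n:=2^{-n/2}\sum_{\ell=0}^nM_{n-\ell}(\tilde f_{\ell,n})\ \Longrightarrow\ \mathcal N(0,\sigma^2).$$

Now let $S=\mathbb R^d$, and suppose that $\mu$ has a Lebesgue density $\varphi$. Let $K$ be bounded and integrable, with $\int K=1$. For bandwidths $h_n>0$, and for $A_n=G_n$ or $A_n=T_n$, set
$$\hat\varphi_n(x)=\frac1{|A_n|h_n^d}\sum_{u\in A_n}K\Big(\frac{x-X_u}{h_n}\Big),\qquad \varphi_h(x)=\int K(z)\varphi(x-hz)\,dz.$$
Consider the following conditions.

- **(H1)** For some finite $C_0,C_1$, we have $\varphi\le C_0$, $Q(y,dz)\le C_0\,dz$ for all $y$, and $\mu P(dy,dz)\le C_1\,dy\,dz$.
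- **(H2)** $2^nh_n^d\to\infty$ and $a_n^2h_n^d\to0$. In particular, $h_n\to0$.
- **(H3)** For some $s>0$, with integer part $p$, we have $2^nh_n^{2s+d}\to0$ and $\int|z|^s|K(z)|\,dz<\infty$. For each coordinate $j$, we have $\int_{\mathbb R}z_j^kK(z)\,dz_j=0$ for $1\le k\le p$. The derivatives $\partial_j^k\varphi$, $k\le p$, exist, and for some $H<\infty$,
$$|\partial_j^p\varphi(y+te_j)-\partial_j^p\varphi(y)|\le H|t|^{s-p}\quad\text{for all }j,y,t.$$

**Theorem 2 (kernel estimator).** *Assume (E), (I), (H1) and (H2). Let $\varphi$ be continuous at $x$, and put $\tau^2=\varphi(x)\int K^2$. Then $\hat\varphi_n(x)\to\varphi(x)$ in probability, and*
$$\sqrt{|A_n|h_n^d}\,\big(\hat\varphi_n(x)-\varphi_{h_n}(x)\big)\Longrightarrow\mathcal N(0,\tau^2). \tag{2}$$
*If (H3) also holds, then*
$$\sqrt{|A_n|h_n^d}\,\big(\hat\varphi_n(x)-\varphi(x)\big)\Longrightarrow\mathcal N(0,\tau^2). \tag{3}$$

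### Previous work

The limit (3) is the main theorem of Bitseki Penda and Delmas [1, Theorem 3.6]. They derive it from [1, Theorem 3.17], a special case of Theorem 1. We use the numbering of the arXiv version. Section 5 below checks that their hypotheses imply ours.

Their proof cuts the tree at an intermediate generation and takes whole subtrees as martingale increments. The bracket then splits into several multiple sums, which are estimated separately. Lindeberg's condition is checked through a nine-term fourth-moment expansion taken from [5], and further estimates come from [2]. The argument is run three times, for $2\alpha^2<1$, $2\alpha^2=1$ and $2\alpha^2>1$ [1, Sections 5–7].

The later papers [3], on moderate deviations, and [4], on functions of a mother and her two daughters, follow the same approach. I know of no other proof of the theorems of [1].

### What is new

The main contribution is the proof. A rescaled kernel $f$ has $L^2(\mu)$ norm of order one, but $Qf$ is of order $h^{d/2}$. Conditioning on the mother alone therefore leaves a negligible remainder. The resulting martingale has uniformly small increments, so Lindeberg's condition is automatic. Its bracket is an average of uniformly bounded functions. One variance bound controls both the remainder and the bracket.

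The proof also removes several hypotheses of [1]:

- the $L^2$ and $L^6$ conditions on the transition density (Assumption 3.1(ii)–(iii)) and the finiteness of the constant $C_2$ (Assumption 3.2);
- the three multilinear inequalities for $P$ (Assumptions 3.11(i) and 3.12(iii));
- the boundedness of $d(\nu Q^m)/d\mu$;
- the condition $|z|K(z)\to0$ and the special form $h_n=2^{-n\gamma}$.

In particular, if $P(y,\cdot)\ll\mu\otimes\mu$ for all $y$, as in [1, Theorem 3.6], then (I) holds with $m=1$. Theorem 2 then applies to every initial law.

The ingredients are classical. Wu and Mielniczuk [10] split a kernel estimator into a martingale and a smoother predictable part in the setting of linear processes. Martingales indexed by mothers were used for conditionally centred functionals in [6, 7, 8]. Lemma 3 below is a known bound (compare [1, Lemma 8.2]), and Lemma 4 is an easy case of the martingale central limit theorem [9, Corollary 3.1]. We prove both, so the argument relies on none of these references.

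## 2. One identity and two lemmas

For bounded measurable $g$, put
$$\xi_u(g)=g(X_{u0})+g(X_{u1})-2Qg(X_u).$$
Given $\mathcal F_k$, the variables $\xi_u(g)$, $u\in G_k$, are independent and centred. Their conditional variances are $\Gamma g(X_u)$, where
$$\Gamma g=2Q(g^2)+2P(g\otimes g)-4(Qg)^2.$$
From $2|g(y)g(z)|\le g(y)^2+g(z)^2$ we get
$$|P(g\otimes g)|\le Q(g^2),\qquad 0\le\Gamma g\le4Q(g^2). \tag{4}$$
Since $\xi_u(\tilde g)=\xi_u(g)$ and $Q\tilde g=\widetilde{Qg}$, we have the identity
$$M_{k+1}(\tilde g)=\sum_{u\in G_k}\xi_u(g)+2M_k\big(\widetilde{Qg}\big). \tag{5}$$

Also $\mathbb E M_{k+1}(g)=2\,\mathbb E M_k(Qg)$, so $\mathbb E M_m(g)=2^m\nu Q^m(g)$. Until the last step of Section 3 we assume that, for some $L<\infty$,
$$\mathbb E M_k(g)\le L\,2^k\mu(g)\qquad\text{for all }g\ge0\text{ and }k\ge m. \tag{6}$$
By invariance of $\mu$, it suffices to have this for $k=m$. So (6) holds whenever $\nu Q^m$ has a bounded density with respect to $\mu$, as assumed in [1].

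**Lemma 3.** *Under (E) and (6), there is $C<\infty$ such that, for all bounded $g$ and all $k\ge m$,*
$$\|M_k(\tilde g)\|_2\le C\,2^{k/2}a_k\|g\|_\mu.$$

*Proof.* Let $w_k(g)=2^{-k}\,\mathbb E[M_k(\tilde g)^2]$. The terms on the right of (5) are orthogonal. Hence, by (4) and (6),
$$w_{k+1}(g)=2^{-k-1}\,\mathbb E M_k(\Gamma\tilde g)+2w_k(Qg)\le2L\|\tilde g\|_\mu^2+2w_k(Qg).$$
By Cauchy–Schwarz, $w_m(g)\le\mathbb E M_m(\tilde g^2)\le2^mL\|\tilde g\|_\mu^2$. Iterating and then using (E),
$$w_k(g)\le2^{m+1}L\sum_{j=0}^{k-m}2^j\|Q^j\tilde g\|_\mu^2\le2^{m+1}Lc^2a_k^2\|g\|_\mu^2.\qquad\square$$

**Lemma 4.** *For each $n$, let $Z_n=\sum_j\eta_j$ be a finite sum of martingale differences for a filtration $(\mathcal H_j)$, where $\eta_j$ and $\mathcal H_j$ may depend on $n$. Put $s_j=\mathbb E[\eta_j^2\mid\mathcal H_{j-1}]$ and $V_n=\sum_js_j$. Suppose that $|\eta_j|\le\varepsilon_n$ for constants $\varepsilon_n\to0$, that $V_n\le D$ for a constant $D$, and that $V_n\to\sigma^2$ in probability. Then $Z_n\Rightarrow\mathcal N(0,\sigma^2)$.*

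*Proof.* Fix $t\in\mathbb R$, and let $W_j=\exp\sum_{k\le j}(it\eta_k+t^2s_k/2)$, with $W_0=1$. Then
$$\mathbb E[W_j-W_{j-1}\mid\mathcal H_{j-1}]=W_{j-1}e^{t^2s_j/2}\Big(\mathbb E[e^{it\eta_j}\mid\mathcal H_{j-1}]-e^{-t^2s_j/2}\Big).$$
The factor before the parentheses has modulus at most $e^{t^2D/2}$. The two terms inside differ from $1-t^2s_j/2$ by at most $|t|^3\varepsilon_ns_j/6$ and $t^4\varepsilon_n^2s_j/8$, respectively. Taking expectations and summing over $j$ gives
$$\mathbb E\,e^{itZ_n+t^2V_n/2}=1+O(\varepsilon_n).$$
By bounded convergence, $e^{t^2V_n/2}\to e^{t^2\sigma^2/2}$ in $L^1$. Therefore $\mathbb E\,e^{itZ_n}\to e^{-t^2\sigma^2/2}$. $\square$

## 3. Proof of Theorem 1

Take $n>m$ and write $f_\ell=f_{\ell,n}$. Applying (5) once to each of the generations $m+1,\dots,n$ gives $N_n=Z_n+R_n+U_n$, where
$$Z_n=2^{-n/2}\sum_{\ell<n-m}\ \sum_{u\in G_{n-\ell-1}}\xi_u(f_\ell),\qquad R_n=2^{1-n/2}\sum_{\ell<n-m}M_{n-\ell-1}\big(\widetilde{Qf_\ell}\big),$$
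and $U_n$ is the contribution of generations $0,\dots,m$.

**Step 1: the remainders vanish.** By (F1), $|U_n|\le2^{m+2}b_n\to0$. By Lemma 3 and (F3), $\|R_n\|_2\le\sqrt2\,C\,r_n\to0$.

**Step 2: $Z_n$ is a martingale with small increments.** List the individuals of $G_m,\dots,G_{n-1}$ generation by generation. Let $\mathcal H_j$ be generated by $\mathcal F_m$ and the pairs $(X_{v0},X_{v1})$ for the first $j$ individuals $v$ in the list. If $u$ is the $j$-th individual, the branching property shows that $(X_{u0},X_{u1})$ has law $P(X_u,\cdot)$ given $\mathcal H_{j-1}$.

So the terms of $Z_n$ are martingale differences, and they are bounded by $4b_n\to0$. The sum of their conditional variances is
$$V_n=2^{-n}\sum_{\ell<n-m}M_{n-\ell-1}(\Gamma f_\ell).$$
By (4) and (F2), $0\le\Gamma f_\ell\le4B$. The list has fewer than $2^n$ members, so $V_n\le4B$.

**Step 3: the bracket converges.** Put
$$v_n=\sum_{\ell<n-m}2^{-\ell-1}\mu(\Gamma f_\ell)=\sum_{\ell<n-m}2^{-\ell}\Big[\mu(f_\ell^2)+\mu P(f_\ell\otimes f_\ell)-2\|Qf_\ell\|_\mu^2\Big].$$
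Lemma 3, applied to each $\Gamma f_\ell$, gives
$$\|V_n-v_n\|_2\le4BC\,2^{-n}\sum_{k<n}2^{k/2}a_k=O(2^{-n/2}a_n)\to0.$$
Moreover $\sum_\ell2^{-\ell}\|Qf_\ell\|_\mu^2\le r_n^2$, and $|\mu P(f_\ell\otimes f_\ell)|\le\mu(f_\ell^2)\le B$. Hence
$$|v_n-\sigma_n^2|\le2r_n^2+4B\,2^{m-n}\to0.$$
By (F4), $V_n\to\sigma^2$ in probability. Lemma 4 and Step 1 now give $N_n\Rightarrow\mathcal N(0,\sigma^2)$ under (6).

**Step 4: removing (6).** This step is not needed for the results of [1]. Let $\psi$ be a finite version of $d(\nu Q^m)/d\mu$, and let
$$\Omega_L=\{\psi(X_u)\le L\text{ for all }u\in G_m\}\in\mathcal F_m.$$
Then $\mathbb P(\Omega_L)\to1$ as $L\to\infty$. For $g\ge0$,
$$\mathbb E[\mathbf 1_{\Omega_L}M_m(g)]\le\mathbb E M_m(g\mathbf 1_{\{\psi\le L\}})\le L\,2^m\mu(g).$$
Under $\mathbb P(\cdot\mid\Omega_L)$, the branching property still holds for $k\ge m$, and (6) holds with constant $L/\mathbb P(\Omega_L)$. Lemma 3 and Steps 1–3 used nothing else about the law of the process. So $N_n\Rightarrow\mathcal N(0,\sigma^2)$ under $\mathbb P(\cdot\mid\Omega_L)$ for every large $L$. Letting $L\to\infty$ completes the proof. $\square$

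## 4. Proof of Theorem 2

Write $h=h_n$ and $f_n(y)=h^{-d/2}K((x-y)/h)$. By (H1) and a change of variables,
$$\|f_n\|_\infty=h^{-d/2}\|K\|_\infty,\qquad Q(f_n^2)\le C_0\int K^2,$$
$$|Qf_n|\le C_0h^{d/2}\int|K|,\qquad |\mu P(f_n\otimes f_n)|\le C_1h^d\Big(\int|K|\Big)^2.$$
Since $\varphi$ is bounded and continuous at $x$, dominated convergence gives
$$\mu(f_n^2)=\int K(z)^2\varphi(x-hz)\,dz\to\tau^2,\qquad\varphi_h(x)\to\varphi(x).$$

If $A_n=G_n$, take $f_{\ell,n}=f_n\mathbf 1_{\{\ell=0\}}$. If $A_n=T_n$, take $f_{\ell,n}=f_n$. In both cases $b_n=O((2^nh^d)^{-1/2})$ and $r_n=O(a_nh^{d/2})$, and these tend to $0$ by (H2). Thus (F1)–(F4) hold, with $\sigma^2=\tau^2$ in the first case and $\sigma^2=2\tau^2$ in the second.

The left side of (2) equals $(2^n/|A_n|)^{1/2}N_n$, and $2^n/|A_n|$ tends to $1$ or $1/2$ respectively. So Theorem 1 gives (2). Consistency follows, because $|A_n|h^d\to\infty$ and $\varphi_h(x)\to\varphi(x)$.

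For (3), it suffices to prove the standard bias bound $\varphi_h(x)-\varphi(x)=O(h^s)$, since $2^nh^{2s+d}\to0$. Put $y^j=x-h(z_1,\dots,z_j,0,\dots,0)$, so that $y^0=x$ and $y^d=x-hz$. Taylor's formula in the $j$-th coordinate and (H3) give
$$\varphi(y^j)-\varphi(y^{j-1})=\sum_{k=1}^p\frac{(-hz_j)^k}{k!}\,\partial_j^k\varphi(y^{j-1})+\theta_j(z),\qquad|\theta_j(z)|\le H|hz_j|^s.$$
The left side and $\theta_j$ are integrable against $|K(z)|\,dz$, so the sum over $k$ is too. Its integral against $K$ is zero, as one sees by integrating first in $z_j$, on which $y^{j-1}$ does not depend. Summing over $j$,
$$|\varphi_h(x)-\varphi(x)|\le d\,H\,h^s\int|z|^s|K(z)|\,dz.\qquad\square$$

**Remark.** Fix $k$ and real numbers $t_0,\dots,t_k$. The same estimates show that Theorem 1 applies to $f_{\ell,n}=t_\ell2^{\ell/2}f_{n-\ell}\mathbf 1_{\{\ell\le k\}}$, with $\sigma^2=\tau^2\sum_\ell t_\ell^2$. By the Cramér–Wold device, the normalised estimators built on $G_n,\dots,G_{n-k}$ are asymptotically independent. This recovers [1, Remark 3.9].

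## 5. The theorems of [1] are special cases

Both theorems of [1] assume (E), which is Assumption 2.4 there. Both also assume that some $\nu Q^m$ has a bounded density with respect to $\mu$, which gives (I).

**The kernel estimator [1, Lemma 3.5 and Theorem 3.6].** Condition (H1) follows from the finiteness of the constants $C_0$ and $C_1$ in Assumption 3.2. Our conditions on $K$ are part of Assumption 3.3. Condition (H3) is Assumption 3.4, where the moment of $K$ is understood, as usual, as an absolutely convergent integral.

The bandwidth in [1] is $h_n=2^{-n\gamma}$ with $0<\gamma<1/d$, and $2^{d\gamma}>2\alpha^2$ is required when $2\alpha^2>1$. Thus $\max(1,2\alpha^2)<2^{d\gamma}<2$, and (H2) follows from (1).

**Additive functionals [1, Theorem 3.17].** Assumption 3.12 contains (F2) and the bound $\max_\ell\|f_{\ell,n}\|_\infty=O(2^{\rho n})$ with $\rho<1/2$, which gives (F1). It also requires
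$$\sum_{\ell=0}^n2^{-\ell}\mu(f_{\ell,n}^2)\to\sigma^2,\qquad\mu(|f_{\ell,n}|)+|\mu P(f_{\ell,n}\otimes f_{\ell,n})|\le\delta_{\ell,n},$$
where the array $(\delta_{\ell,n})$ is bounded and tends to $0$ for each fixed $\ell$. Dominated convergence gives (F4), with the same $\sigma^2$.

It remains to check (F3). The hypotheses of [1] depend on the regime.

- If $2\alpha^2<1$, then $(a_k)$ is bounded. Since $|Qf_{\ell,n}|\le\sqrt B$, we have $\|Qf_{\ell,n}\|_\mu^2\le\sqrt B\,\mu(|f_{\ell,n}|)\le\sqrt B\,\delta_{\ell,n}$. Dominated convergence gives (F3).
- If $2\alpha^2=1$, Assumption 3.14 requires $\|Q|f_{\ell,n}|\|_\infty\le\delta_{\ell,n}$ and $n\sum_\ell2^{-\ell/2}\delta_{\ell,n}\to0$. Since $a_k=\sqrt{k+1}$, (F3) follows.
- If $2\alpha^2>1$, the bound $\|Q|f_{\ell,n}|\|_\infty\le\delta_{\ell,n}$ is still assumed. Assumption 3.15 adds that $(2\alpha^2)^{n-\ell}\delta_{\ell,n}^2$ is bounded and tends to $0$ for each fixed $\ell$. Since $a_k^2=O((2\alpha^2)^k)$, dominated convergence gives (F3).

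Hence Theorems 1 and 2 contain both theorems of [1], for every $\alpha\in(0,1)$.
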